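# Side Information in Spectrum Oligopolies with Many Primaries and Many Channel Qualities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider primaries that compete in price for their idle channels and can pay to learn their competitors' channel states. For two primaries, Ghosh, Sarkar and Berry found the unique Nash equilibrium (NE) and showed that its payoff does not depend on the cost of this information. We treat any number of primaries and secondaries, every cost, and any exchangeable law of availability. There is exactly one symmetric NE, and we determine its acquisition probability by a finite recursion. It is the only NE when there is one secondary fewer than there are primaries and, under a condition that holds for independent channels, whenever the cost is small. Some such restriction is needed: with six correlated channels, an asymmetric NE can pay one primary strictly more. Finally, we disprove the conjecture that payoffs remain independent of the cost when channels have several qualities.

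## I. Introduction

A license holder (primary) with an idle channel can lease it to an unlicensed user (secondary). The best price depends on how many other channels are for sale, so a primary may wish to buy its competitors' channel state information (C-CSI). Ghosh, Sarkar and Berry [1] introduced this game. Their main result [1, Theorems 3 and 4] concerns two primaries and one secondary. The NE is unique, C-CSI is bought at random when its cost is below a threshold, and the payoff is the same at every cost.

Larger markets were left largely open. In [1, Theorem 13] it is shown that a symmetric NE, if there is one, has a payoff independent of the cost. Existence, uniqueness, the threshold and the acquisition probability are not obtained. For channels of several qualities, payoff independence is conjectured [1, Section VII-B].

The difficulty is the following. With two primaries, informed and uninformed sellers use adjacent price intervals, which can be solved one at a time. With three or more, an informed primary facing few competitors may price inside the range of the uninformed ones. The supports then overlap, and all the distributions must be found together.

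*Basic Model:* We prove that a symmetric NE exists and is unique for all parameters, and we give its threshold and acquisition probability (Theorem 1). The key is an ordering of the overlapping distributions, which lets us compute the value of C-CSI without computing the distributions.

*Asymmetric Equilibria:* We exclude asymmetric NE in two regimes (Theorem 2), one of which contains the main theorem of [1]. We also show that they cannot be excluded in general (Theorem 3). For independent channels outside these two regimes, we do not know whether asymmetric NE exist.

*Multiple Channel Qualities:* The conjecture of [1] is false for every number of primaries and every number $K\ge2$ of qualities. For small costs, every NE reduces the payoff of each quality above the lowest by exactly the cost (Theorem 4).

*Related Literature:* Pricing without C-CSI was solved for one quality in [2], [3] and for several qualities in [4]. In auction theory, Fang and Morris [5] study noisy signals about an opponent's value. Kim and Koh [6] characterize costly learning of a rival's binary signal. Both papers have two bidders. Bergemann, Brooks and Morris [7] bound prices over all information structures about the number of competitors, and there information is not bought. Baye, Kovenock and de Vries [8] and Johnen and Ronayne [9] determine when price competition without information acquisition has asymmetric equilibria. Our undercutting arguments and pairwise comparisons of sellers are standard in this literature. Formula (6) below is Skorokhod's reflection formula [10].

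## II. System Model

### A. Basic Model

There are $n$ primaries and $m$ secondaries, $1\le m<n$. Prices lie between the transaction cost $c$ and the secondaries' valuation $v$. We normalize $c=0$ and $v=1$.

The law of the set $S$ of available primaries is invariant under relabelling. Given that its own channel is available, a primary has exactly $k$ available competitors with probability (w.p.) $w_k$. In [1] the channels are independent and $w_k=\binom{n-1}{k}q^k(1-q)^{n-1-k}$. Put
$$W=\sum_{k<m}w_k,\qquad \mathcal K=\{k\ge m:w_k>0\},$$
and assume $0<W<1$.

An available primary privately selects $Y$ (pay $s>0$ and observe $S$) or $N$ (observe nothing). It then posts a price. The $\min(m,|S|)$ cheapest channels are sold, with ties broken uniformly at random. Payoffs are conditioned on being available.

If $|S|\le m$, an informed primary posts the price $1$. Call $S$ *contested* if $|S|-1\in\mathcal K$. Sums over $S$ run over contested sets. Unless stated otherwise, sums over numbers of competitors run over $\mathcal K$.

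### B. Strategy and Payoff of a Primary

Primary $i$ selects $Y$ w.p. $p_i$. Its prices are described by a measure $\nu_i$ of mass $1-p_i$ (under $N$) and by measures $\nu_i^S$ of mass $p_i$ (under $Y$, for contested $S\ni i$). A profile is *symmetric* if it is invariant under relabelling. Write
$$a_i(x)=\nu_i[x,1],\qquad b_i^S(x)=\nu_i^S[x,1],\qquad H_i^S=a_i+b_i^S .$$
Let $\Phi(h_1,\dots,h_k)$ be the probability that at most $m-1$ of $k$ independent events with probabilities $1-h_1,\dots,1-h_k$ occur. Let $\omega_S=w_k/\binom{n-1}{k}$, where $k=|S|-1$. Define
$$u_i^S(x)=x\,\Phi\big(H^S_j(x):j\in S\setminus i\big),\qquad U_i(x)=Wx+\sum_{S\ni i}\omega_Su_i^S(x).\tag{1}$$
These are the payoffs at price $x$, given $S$ and on average, if ties favor $i$.

Both functions are left-continuous and upper semicontinuous, and they equal the true payoffs off a countable set. Their maxima are therefore the suprema of the true payoffs. Put
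$$\pi_i^S=\max u_i^S,\qquad I_i=W+\sum_{S\ni i}\omega_S\pi_i^S-s,\qquad E_i=\max\{I_i,\max U_i\}.$$
Thus $I_i$ is the value of $Y$, and $E_i\ge W$ is the payoff of $i$ in an NE.

### C. Solution Concept

We use the Bayesian NE. In an NE, almost every price that is used attains the relevant maximum in (1) as its true payoff. Sets of maximizers are closed, and a tie that matters is lost with positive probability. This gives the following.

**Observation 1.** *In an NE:*

*(a) $u_i^S=\pi_i^S$ on $\operatorname{supp}\nu_i^S$, $U_i=E_i$ on $\operatorname{supp}\nu_i$, and $I_i=E_i$ if $p_i>0$.*

*(b) For $(\nu_i+\nu_i^S)$-almost every $x$, and so at every atom, $u_i^S(x)=x\,\Phi(H_j^S(x+):j\in S\setminus i)$.*

*For atomless profiles, (a) is also sufficient.*

Since $U_i\ge I_i$ on $\operatorname{supp}\nu_i$, we have
$$W(1-x)+\sum_{S\ni i}\omega_S\big(\pi_i^S-u_i^S(x)\big)\le s\qquad(x\in\operatorname{supp}\nu_i).\tag{2}$$
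Let $\rho_{ij}^S(x)$ be the probability that exactly $m-1$ members of $S\setminus\{i,j\}$ price below $x$. Then
$$u_j^S(x)-u_i^S(x)=x\,\rho_{ij}^S(x)\big(H_i^S(x)-H_j^S(x)\big).\tag{3}$$
If $0<u_i^S(x)<x$, then $\rho_{ij}^S(x)>0$. This is because a sum of independent Bernoulli variables is supported on an interval of integers.

## III. Results of the Basic Model

### A. Goals

It is not clear in advance that C-CSI loses value as more competitors buy it. If it did not, several acquisition probabilities could be consistent with one cost. We compute this value and show that it is strictly decreasing.

### B. Main Results

Let $\phi_k(h)=\Phi(h,\dots,h)$, with $k$ arguments. For $k\ge m$ it increases strictly from $\phi_k(0)=0$ to $\phi_k(1)=1$. For $k\in\mathcal K$, $m\le l\le k$ and $p\in[0,1]$, put
$$D_{l,k}(h,p)=W+\sum_{j<l}w_j\phi_j(h+p)+\sum_{j\ge k}w_j\phi_j(h),\qquad 
\lambda_{l,k}(p)=\max_{0\le h\le1-p}\frac{\phi_k(h)}{D_{l,k}(h,p)}.$$
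Define, in increasing order of $k$,
$$\Pi_k(p)=\max_{m\le l\le k}\lambda_{l,k}(p)\Big(W-\sum_{l\le j<k}w_j\Pi_j(p)\Big),\qquad V(p)=\sum_kw_k\Pi_k(p).\tag{4}$$
Finally, let
$$T=W\sum_kw_k\max_{0\le h\le1}\frac{\phi_k(h)}{W+\sum_jw_j\phi_j(h)}.\tag{5}$$

**Theorem 1.** *The function $V$ is continuous and strictly decreasing, with $V(0)=T$ and $V(1)=0$. For every $s>0$ there is exactly one symmetric NE. In it, a primary selects $Y$ w.p. $0$ if $s\ge T$, and w.p. $V^{-1}(s)$ if $s<T$. The payoff of each primary is $W$.*

*Discussion:* For independent channels and $m=1$, formula (5) becomes
$$T=(1-q)^{n-1}\sum_{k=1}^{n-1}\binom{n-1}{k}r_k^k(1-r_k)^{n-1-k},\qquad r_k=\min\Big\{q,\frac{k}{n-1}\Big\}.$$
For independent channels and $m=n-1$, we get $T=q^{n-1}(1-q^{n-1})$, and $p^{n-1}=(T-s)/(T-q^{n-1}s)$ for $s<T$. At $n=2$ these are the formulas of [1].

**Example 1.** Take independent channels with $n=3$, $m=1$, $q=3/4$ and $s=11/208$. Then $T=17/256$, $p=1/2$, $\Pi_1=1/12$ and $\Pi_2=1/26$. An uninformed primary prices on $[2/13,1]$. An informed primary prices on $[1/12,1/4]$ against one competitor and on $[1/26,2/13]$ against two. The supports overlap.

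To prove Theorem 1, we first hold the acquisition probability fixed.

**Definition 1.** For $0\le p<1$, a *$p$-profile* is a symmetric profile in which $Y$ is selected w.p. $p$ and all prices are optimal given the decision taken. The decision itself need not be optimal.

The statements about prices in Observation 1 apply to a $p$-profile, with $\max U$ in place of $E_i$. We drop the index $i$ and replace $S$ by $k=|S|-1$. Thus $u_k(x)=x\phi_k(H_k(x))$ and $U(x)=Wx+\sum_kw_ku_k(x)$.

### C. Structure of the Pricing Strategies

**Lemma 1.** *If $m\le j<k$ and $0<h'\le h<h+d\le1$, then*
$$\frac{\phi_j(h+d)}{\phi_j(h)}<\frac{\phi_k(h'+d)}{\phi_k(h')}.$$

*Proof.* We have $\phi_k'(h)=k\binom{k-1}{m-1}h^{k-m}(1-h)^{m-1}$. So for $0<h<1$,
$$\frac{\phi_k(h)}{\phi_k'(h)}=h\int_0^1t^{k-m}\Big(\frac{1-th}{1-h}\Big)^{m-1}dt.$$
This increases in $h$ and decreases strictly in $k$. Integrating its reciprocal gives the claim. ∎

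Let $g_k$ be the inverse of $\phi_k$ on $[0,1]$, extended by $g_k(z)=z$ for $z\ge1$.

**Lemma 2.** *A $p$-profile is atomless and has every $\pi_k>0$. Moreover $\max U=W$, the support of $\nu$ is an interval $[x_0,1]$, and*
$$b_k(x)=\min\Big\{p,\ \inf_{0<y\le x}\beta_k(y)\Big\},\qquad\text{where }\beta_k(y)=g_k(\pi_k/y)-a(y).\tag{6}$$

*Proof.* Since $U(1)\ge W$ and $U(x)\le x$, the measure $\nu$ lives on $[W,1]$. Hence $\pi_k\ge W\phi_k(1-p)>0$, and there is no atom at $0$. An atom at $x>0$ would violate Observation 1(b).

Let $\bar x=\max\operatorname{supp}\nu$. If $\nu^k$ had mass above $\bar x$, then $u_k$ would vanish at the top of its support, although $\pi_k>0$. So $\max U=U(\bar x)=W\bar x$, which forces $\bar x=1$.

Suppose $x_1<x_2$ lie in $\operatorname{supp}\nu$ and $\nu(x_1,x_2)=0$. Let $z$ be the last point of $\operatorname{supp}\nu^k$ in $[x_1,x_2]$, or $z=x_1$ if there is none. Then $H_k(x_2)=H_k(z)$, so $u_k(x_2)\ge u_k(z)\ge u_k(x_1)$. This holds for every $k$, so $U(x_2)>U(x_1)$, a contradiction.

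Finally, $u_k\le\pi_k$ means $b_k\le\beta_k$, with equality on $\operatorname{supp}\nu^k$. As $b_k$ is nonincreasing, it is at most the right side of (6). If $b_k(x)<p$, the last point $z\le x$ of $\operatorname{supp}\nu^k$ has $b_k(x)=b_k(z)=\beta_k(z)$. ∎

The next lemma controls how the supports overlap.

**Lemma 3.** *In a $p$-profile, let $j<k$ belong to $\mathcal K$.*

*(i) $b_j\ge b_k$.*

*(ii) If $u_k(x)=\pi_k$ and $b_j(x)<p$, then $u_j(x)=\pi_j$.*

*Proof.* (i) Suppose not, and let $(x_1,x_2)$ be a maximal interval on which $b_k>b_j$. The two functions agree at both ends. For $x$ inside,
$$b_k(x)>b_j(x)\ge b_k(x_2),\qquad b_j(x)<b_k(x)\le b_j(x_1).$$
So $x_2\in\operatorname{supp}\nu^k$ and $x_1\in\operatorname{supp}\nu^j$. Let $h_1>h_2>0$ be the common values of $H_j$ and $H_k$ at $x_1$ and $x_2$. Optimality of these two prices gives
$$\frac{\phi_j(h_1)}{\phi_j(h_2)}\ge\frac{x_2}{x_1}\ge\frac{\phi_k(h_1)}{\phi_k(h_2)},$$
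contrary to Lemma 1.

(ii) Let $z$ be the last point of $\operatorname{supp}\nu^j$ in $[0,x]$, and suppose $z<x$. With $d=a(z)-a(x)$, we have $H_j(z)=H_j(x)+d$ and $H_k(z)\ge H_k(x)+d$. Optimality of $z$ for $j$ and of $x$ for $k$ gives
$$\frac{\phi_j(H_j(x)+d)}{\phi_j(H_j(x))}\ge\frac xz\ge\frac{\phi_k(H_k(x)+d)}{\phi_k(H_k(x))}.$$
The first inequality forces $d>0$. Since $H_j(x)\ge H_k(x)>0$, this contradicts Lemma 1. So $z=x$. ∎

### D. What Is the C-CSI Worth?

**Lemma 4.** *In every $p$-profile, $\pi_k=\Pi_k(p)$ for all $k\in\mathcal K$.*

*Proof.* We show that the $\pi_k$ satisfy the recursion (4).

*Step i (upper bound).* Choose a maximizer $y$ of $u_k$ with $b_k(y)=0$. For $p>0$, take the top of $\operatorname{supp}\nu^k$. Put $h=a(y)$. By Lemma 3(i), $b_j(y)=0$ for $j\ge k$. Also, there is an $l$ such that $b_j(y)=p$ for $j<l$ and $b_j(y)<p$ for $l\le j<k$. By Lemma 3(ii), $u_j(y)=\pi_j$ in the latter range. Therefore
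$$W\ge U(y)=yD_{l,k}(h,p)+\sum_{l\le j<k}w_j\pi_j,$$
and so
$$\pi_k=y\phi_k(h)\le\lambda_{l,k}(p)\Big(W-\sum_{l\le j<k}w_j\pi_j\Big).$$

*Step ii (lower bound).* Fix $h\le1-p$ and any $l$ for which $r=W-\sum_{l\le j<k}w_j\pi_j$ is positive. Put $x=r/D_{l,k}(h,p)\in(0,1]$.

Suppose $H_k(x)<h$. Then $a(x)<1-p$, so $U(x)=W$ by Lemma 2. On the other hand, $H_j(x)\le h+p$ for all $j$, and $H_j(x)<h$ for $j\ge k$ by Lemma 3(i). Hence
$$U(x)<xD_{l,k}(h,p)+\sum_{l\le j<k}w_j\pi_j=W,$$
a contradiction. So $\pi_k\ge u_k(x)\ge r\phi_k(h)/D_{l,k}(h,p)$. ∎

**Lemma 5.** *$V$ is continuous and strictly decreasing, and $V(1)=0$.*

*Proof.* Continuity and $V(1)=0$ are clear from (4). Taking $l=k$ shows that $\Pi_k(p)>0$ for $p<1$.

Put $\Sigma_k=\sum_{j\le k}w_j\Pi_j$ and $t_{l,k}=w_k\lambda_{l,k}\in[0,1)$. For $k\in\mathcal K$, recursion (4) reads
$$\Sigma_k=\max_l\big[(1-t_{l,k})\Sigma_{k-1}+t_{l,k}(W+\Sigma_{l-1})\big].$$
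Each $t_{l,k}$ is nonincreasing in $p$. Let $p<p'<1$, and let $l$ be optimal at $p'$. Since $\Pi_k(p')>0$, we have $W+\Sigma_{l-1}(p')>\Sigma_{k-1}(p')$. So the bracket does not decrease when $t_{l,k}(p')$ is replaced by $t_{l,k}(p)$. By induction it does not decrease when the $\Sigma$'s are then evaluated at $p$. Thus $\Sigma_k(p)\ge\Sigma_k(p')$, strictly if $t_{l,k}(p)>t_{l,k}(p')$.

The last condition holds for $k=\max\mathcal K$. If the sum over $j<l$ in $D_{l,k}$ is nonempty, then $D_{l,k}$ increases strictly with $p$. If it is empty, then $\lambda_{l,k}(p)=\phi_k(1-p)/(W+w_k\phi_k(1-p))$. ∎

### E. Does There Exist a Unique $p$-Profile?

**Lemma 6.** *For each $p\in[0,1)$ there is exactly one $p$-profile.*

*Proof. Step i (uniqueness).* Take two $p$-profiles, and mark the second with tildes. They have the same $\pi_k$ by Lemma 4. Suppose $d=\max(\tilde a-a)>0$, and let $x$ be the smallest maximizer.

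By (6), $b_k(x)\le\tilde b_k(x)+d$, so $H_k(x)\le\tilde H_k(x)$ for all $k$. But $a(x)<1-p$, so $x>x_0$ and $U(x)=W\ge\tilde U(x)$. Equality must therefore hold for every $k$, that is, $b_k(x)=\tilde b_k(x)+d$.

In particular $\tilde b_k(x)<p$, so $\tilde b_k(x)=\tilde\beta_k(z)$ for some $z\le x$. Then
$$\tilde b_k(x)+d=b_k(x)\le\beta_k(z)=\tilde b_k(x)+(\tilde a-a)(z).$$
The choice of $x$ gives $z=x$. Hence $u_k(x)=\pi_k$ for all $k$, and $U(x)>U(x_0)=W$, a contradiction. Exchanging the two profiles gives $a=\tilde a$, and (6) gives $b_k=\tilde b_k$.

*Step ii (a fixed point).* Let $L=n/W^2$. Let $\mathcal F$ be the compact convex set of nondecreasing $L$-Lipschitz functions $f$ on $[0,1-p]$ with $f(0)=0$. For $f\in\mathcal F$, put $X=e^{-f}$ and
$$\pi_k=\max_hX(h)\phi_k(h),\qquad B_k(h)=\min\Big\{p,\min_{h\le t\le1-p}\big[g_k(\pi_k/X(t))-t\big]\Big\},$$
$$F_k(h)=\phi_k(h+B_k(h)),\qquad Q=W+\sum_kw_kF_k,\qquad \hat f=\log(Q/W).$$
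Each $B_k$ is continuous and nondecreasing, $B_k(0)=0$, and $XF_k\le\pi_k$. So $\hat f$ is strictly increasing, with $\hat f(0)=0$.

Let $h'=h+d>h$. We claim that
$$F_k(h)\ge(1-Ld)F_k(h')-nd.$$
If $B_k(h)=B_k(h')$, this follows from $\phi_k'\le n$. Otherwise the minimum defining $B_k(h)$ is attained at some $t\in[h,h')$. Then
$$\phi_k(t+B_k(h))=\frac{\pi_k}{X(t)}\ge F_k(h')\frac{X(h')}{X(t)}\ge(1-Ld)F_k(h'),$$
and $\phi_k'\le n$ again gives the claim.

It follows that $Q$ is Lipschitz, with $Q'\le L(Q-W)+n$ almost everywhere. Since $W\le Q\le1$, we get $\hat f'\le L(1-W)+n/W=L$. Thus $f\mapsto\hat f$ maps $\mathcal F$ into itself. It is continuous in the supremum norm, so it has a fixed point by Schauder's theorem.

*Step iii (verification).* At the fixed point, $X=W/Q$ decreases strictly from $1$ to some $x_0>0$. Let $a=X^{-1}$ on $[x_0,1]$ and $a=1-p$ on $[0,x_0]$. Define $b_k$ by (6), so that $b_k=B_k\circ a$ on $[x_0,1]$.

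Then $b_k$ decreases continuously from $p$ to $0$. We have $u_k\le\pi_k$, and $b_k$ is locally constant where $u_k<\pi_k$. So the informed prices are optimal. On $[x_0,1]$ we have $U=W$. On $[0,x_0]$ we have $u_k(x)=\min\{x,\pi_k\}$, so $U$ is increasing there. Hence the uninformed prices are optimal too. ∎

### F. Proof of Theorem 1

Suppose a symmetric NE has $p=1$. Observation 1(b) excludes atoms at positive prices, so $u_k$ vanishes at the top of $\operatorname{supp}\nu^k$. Every $\pi_k$ is then $0$ and the payoff is $W-s<W$, which is impossible.

For $p<1$, a symmetric NE must be the unique $p$-profile. In it, $N$ is worth $W$ and $Y$ is worth $W+V(p)-s$. So this profile is an NE exactly when $V(p)\le s$, with equality if $p>0$. By Lemma 5, exactly one $p$ qualifies.

In the $0$-profile, $x=W/(W+\sum_jw_j\phi_j(a(x)))$ on $[x_0,1]$. Maximizing $x\phi_k(a(x))$ and using Lemma 4 gives $V(0)=T$. ∎

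## IV. Asymmetric Equilibria

### A. Goals

For two primaries, the uniqueness result of [1] covers all profiles. We ask how far this extends when primaries may use different strategies and may react to the identities of their competitors.

### B. Results

**Theorem 2.** *The NE of Theorem 1 is the only NE in each of the following cases:*

*(a) $m=n-1$, for every $s>0$;*

*(b) $w_m>0$ and $0<s<s_0$, where $s_0>0$ depends only on $n$, $m$ and the $w_k$.*

**Theorem 3.** *For $n=6$ and $m=1$, there are an exchangeable law with $w_1>0$ and a cost $s>0$ that admit the following NE. One primary selects $Y$ with positive probability and earns strictly more than $W$. The other five never select $Y$ and earn $W$.*

*Discussion:* Independent channels always have $w_m>0$, so Theorem 2(b) applies to them for all $n$, $m$ and $q$. Theorem 3 shows that, in the generality of Theorem 1, both uniqueness and the payoff formula can fail for asymmetric profiles. In the model of [9], which has no information acquisition, the analogue of $w_1>0$ is enough for uniqueness. Here it is not.

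We prove Theorem 2(a) now. Theorem 2(b) and Theorem 3 are proved in the Appendix.

### C. Proof of Theorem 2(a)

Only the set of all primaries is contested, and we omit the superscript $S$ on $u_i$, $\pi_i$ and $H_i$. Thus $U_i=Wx+(1-W)u_i$. Let $\mu_i=\nu_i+\nu_i^S$ and $\ell_i=\min\operatorname{supp}\mu_i$.

*Step i (equal payoffs).* If $y$ maximizes $u_i$ and $x\in\operatorname{supp}\nu_i$, then $U_i(x)\ge U_i(y)$ gives $y\le x$. Hence $u_i$ has a maximizer in $[0,\ell_i]$. On this interval $H_i=1$, so $u_j\ge u_i$ there by (3). Thus all the $\pi_i$ are equal, and so are all the $I_i$.

If $p_i>0$, then $E_i=I_i\le E_j$. If $p_i=0$, then $E_i=U_i(\ell_i)\le U_j(\ell_i)\le E_j$. So all the $E_i$ are equal.

*Step ii (equal strategies).* Suppose $H_i(x)>H_j(x)$. Let $z$ be the first support point of $\mu_i$ restricted to $[x,1]$. Then $H_i(z)>H_j(z)$. Also $u_j(z)\le u_i(z)$, by Step i and the optimality of $z$ for $i$.

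By (3), $\rho_{ij}(z)=0$, so some third primary never prices below $z$. Then $j$ sells with certainty at every price below $z$, so it uses none of these prices. This gives $H_j(z)=1$, a contradiction.

So all the $\mu_i$ coincide, and by Observation 1(b) they have no positive atom. Let $y>0$ be the largest maximizer of the common function $u_i$. Then $\nu_i^S$ and $\nu_i$ are the restrictions of $\mu_i$ to $[0,y]$ and $[y,1]$. The NE is therefore symmetric. ∎

## V. Multiple Channel Qualities

### A. Model and Goals

Let $m=1$. The channel of primary $i$ is in state $\sigma_i\in\{0,\dots,K\}$, independently across primaries. State $k$ has probability $q_k>0$, and state $0$ means unavailable. A primary knows its own state, and $Y$ reveals all the others.

A channel in state $k\ge1$ is worth $c+\theta_k$ to the secondary, where $0=\theta_0<\theta_1<\dots<\theta_K$. As in [4], prices are at least $c$. So a primary in state $k$ in effect offers the secondary a surplus $z\in[0,\theta_k]$. The highest offer wins and earns $\theta_k-z$. Put
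$$R_k=\mathbb E\Big[\big(\theta_k-\max_{j\ne i}\theta_{\sigma_j}\big)^+\Big].$$

For $n=K=2$, it is shown in [1, Section VII-B] that the payoff in state $k$ is $R_k$ both with complete information and with no C-CSI. It is conjectured there that the payoff is independent of $s$. It is also asserted that $Y$ is never selected w.p. $1$.

### B. Results

**Theorem 4.** *Let $n\ge2$ and $K\ge2$. For all sufficiently small $s>0$, an NE exists and every NE has the following properties. In each state $k\ge2$, every primary selects $Y$ w.p. $1$ and earns $R_k-s$. In state $1$, it earns $R_1$.*

*Discussion:* Both claims in [1] therefore fail. With one quality, the price $v$ secures the complete-information payoff without C-CSI. A better channel needs different prices against an absent competitor and against a weaker one, and no single price replaces the information. The NE constructed below remains an NE if prices below $c$ are allowed.

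### C. Proof of Theorem 4

Given a state vector $\sigma$, let $G_j(z)$ be the probability that $j$ offers at most $z$. Put $u_i(z)=(\theta_{\sigma_i}-z)\prod_jG_j(z)$, where the product is over available competitors, and put $\pi_i=\max u_i$. Observation 1 and inequality (2) carry over with the order reversed.

Consider any NE. By the analogue of (2), uninformed offers are $O(s)$, and $u_i\ge\pi_i-O(s)$ on the whole support of $i$'s offers.

*Step i ($N$ is rare).* Suppose only $i$ and $j$ are available, both in state $k$. At the highest point of their two supports, measured in price, one of them has $u=0$. As in Step i of Appendix A, (3) then gives $\pi_i,\pi_j=O(s)$. But $\pi_j$ is at least $\theta_k-O(s)$ times the probability that $i$ selects $N$ in state $k$. So this probability is $O(s)$.

*Step ii (the winning offer).* Let $i$ have a best channel, with $\sigma_i\ge2$. Let $j$ be its best competitor, assumed available. Let $\ell$ be the largest among the available primaries' lowest offers. We claim that $\ell\ge\theta_{\sigma_j}$.

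First let $\sigma_j=1$. Then $\pi_i\ge\theta_2-\theta_1$, so $u_i$ is bounded away from $0$ at $i$'s lowest offer. That offer therefore equals $\ell$, and $G_j(\ell)$ is bounded away from $0$.

If $\ell<\theta_1$, then $\pi_j>0$, so the informed offers of $j$ are at least $\ell$. By Step i, they must have an atom at $\ell$. Since $G_i(\ell-)=0$, Observation 1(b) gives $\pi_j=0$, a contradiction.

So in this case $i$ always offers at least $\theta_1$. As uninformed offers are $O(s)$, it follows that $N$ is never selected in a state $k\ge2$.

Now let $\sigma_j\ge2$, and suppose $\ell<\theta_{\sigma_j}$. Both $i$ and $j$ are informed and have positive payoffs, so both have lowest offer $\ell$. Since $u_i(\ell)>0$, primary $j$ has an atom at $\ell$. This gives the same contradiction, and proves the claim.

*Step iii (payoffs).* The winning offer is at least $\theta_{\sigma_j}$, and $i$ can secure $\theta_{\sigma_i}-\theta_{\sigma_j}$. So $i$ earns exactly this amount, and all other primaries earn $0$. An informed primary that is alone offers $0$. Averaging gives the payoff $R_k-s$ for $k\ge2$.

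By Step ii, whenever a better channel is present, a primary in state $1$ faces a competitor that always offers at least $\theta_1$. It can then earn nothing. So the primaries in state $1$ play the basic model with
$$q=\frac{q_1}{q_0+q_1},\qquad v-c=\theta_1,\qquad \text{cost }\frac{s}{(q_0+q_1)^{n-1}},$$
and their payoffs are scaled by $(q_0+q_1)^{n-1}$. By Theorems 1 and 2(b), they earn $\theta_1q_0^{n-1}=R_1$.

*Step iv (existence).* Let $d=\frac12\min_k(\theta_k-\theta_{k-1})$. In state $1$, use the NE of Theorem 1 for the reduced game above. Its probability $\epsilon$ of selecting $N$ tends to $0$ with $s$, so we may assume $\epsilon\theta_K\le d$. In particular $\epsilon\le1/2$.

In states $k\ge2$, select $Y$. When some state is at least $2$, informed primaries act as follows. A primary $i$ with a best channel offers $\max_{j\ne i}\theta_{\sigma_j}$. Every other available primary $j$ draws its offer uniformly from $[\theta_{\sigma_j}-d,\theta_{\sigma_j}]$.

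At such a state vector, only the owner of a unique best channel can earn anything. It wins with certainty, with a margin $g\ge2d$. Lowering its offer by $t\le d$ earns at most $(g+t)(1-t/(2d))\le g$. Lowering it further earns at most $\epsilon\theta_K\le d$. So all offers are optimal.

It remains to consider a deviation to $N$ in a state $k\ge2$. An offer of at least $\theta_1-d\ge d$ loses at least $d$ when the primary is alone. A smaller offer loses at least $d$ against a single competitor in state $1$. For small $s$, either expected loss exceeds $s$. ∎

## Appendix

### A. Proof of Theorem 2(b)

Fix an NE. Put $\epsilon_i=1-p_i$ and $x_s=1-s/W$. All estimates are as $s\to0$, uniformly over NE. We write $o(\tau)$ for a quantity bounded in absolute value by $o(1)\,\tau$.

*Step i (everything is small).* By (2), each $\nu_i$ lives on $[x_s,1]$, and $u_i^S\ge\pi_i^S-O(s)$ on $\operatorname{supp}(\nu_i+\nu_i^S)$.

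Let $z$ be the highest point of these supports over $i\in S$. Choose $j$ whose support contains $z$, with an atom there if any member of $S$ has one. By Observation 1(b), $u_j^S(z)=0$, so $\pi_j^S=O(s)$.

At the lowest support point of any $i\in S$ we have $H_i^S=1$, and hence $u_i^S\le u_j^S$ by (3). So every $\pi_i^S$ is $O(s)$. For $|S|=m+1$ and distinct $i,j\in S$, we have $\pi_j^S\ge x_s\epsilon_i$. Therefore $\epsilon_i=O(s)$ and $E_i=I_i$.

*Step ii ($\pi_i^S$ does not depend on $i$).* Since $u_i^S(x_s)=O(s)$, some $j\in S$ has $H_j^S(x_s)<1/2$. The lowest point of $\operatorname{supp}\nu_j^S$ is then below $x_s$, and $H_j^S=1$ there. By (3), $\pi_j^S\le\pi_i^S$ for every $i\in S$.

Conversely, let $\ell=\min\operatorname{supp}\nu_i^S$. Either $\ell\le x_s$ and $H_i^S(\ell)=1$, or $\ell>x_s$ and $H_i^S(\ell)\ge p_i>H_j^S(\ell)$. In both cases (3) gives $\pi_i^S\le\pi_j^S$.

Write $\pi^S$ for the common value, and call $S$ *live* if $\pi^S>0$. For live $S$,
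$$H_i^S(z)=\min_{j\in S}H_j^S(z)\qquad(z\in\operatorname{supp}\nu_i^S).\tag{7}$$
For $z>\pi^S$ this follows from (3) and the remark after it. For $z=\pi^S$, all the $H_j^S(z)$ equal $1$.

We deduce that $H_i^S(x_s)=o(1)$ for live $S$ and all $i\in S$. This is clear if $b_i^S(x_s)=0$. Otherwise let $z$ be the first support point of $\nu_i^S$ restricted to $[x_s,1]$. Then (7) gives $x_s\phi_{|S|-1}(H_i^S(z))\le\pi^S$, and $H_i^S(x_s)\le H_i^S(z)+\epsilon_i$.

*Step iii (little uninformed mass lies below informed prices).* Let $y_i$ be the largest of $x_s$ and the support points of the measures $\nu_j^S$, where $j\ne i$ and $S\ni i,j$ is live. Put $y=\max_iy_i$ and $\tau=y-x_s$. We claim that
$$a_i(y_i)\ge\epsilon_i-o(\tau).\tag{8}$$
We may assume that $y_i>x_s$ and $y_i\in\operatorname{supp}\nu_j^S$. Put $P(x)=u_j^S(x)/x$ and $\rho=\rho_{ij}^S(x_s)$.

By Step ii, each member of $S$ prices below $x_s$ w.p. $1-o(1)$. So the probability that at most $m-2$ members of $S\setminus\{i,j\}$ do so is $o(1)\rho$. Hence $P(x_s)=o(1)\rho$. Also $\rho>0$, because $P(x_s)\ge P(y_i)>0$. Optimality of $y_i$ and monotonicity of $\Phi$ give
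$$\frac{x_s}{y_i}P(x_s)\le P(y_i)\le P(x_s)-\rho\big(\epsilon_i-a_i(y_i)\big).$$
This proves (8).

*Step iv (payoffs).* Let $\Lambda^S=\max_{j\in S}\Phi(\epsilon_l:l\in S\setminus j)$, which is $O(s)$. Evaluating at $x_s$ gives $\pi^S\ge x_s\Lambda^S$.

For live $S$, let $z\le y$ be the highest informed support point. Choose $j$ with $z\in\operatorname{supp}\nu_j^S$, with an atom there if any informed measure has one. Observation 1(b) gives $\pi^S=u_j^S(z)\le y\Lambda^S$. This bound is trivial when $S$ is not live. Since $W-s=Wx_s$, we obtain
$$E_i=Wx_s+x_s\sum_{S\ni i}\omega_S\Lambda^S+o(\tau).\tag{9}$$

Let $\Delta=\max_i\epsilon_i-\min_i\epsilon_i$. The quantity $\Lambda^S$ is a symmetric, nondecreasing, Lipschitz function of $(\epsilon_l)_{l\in S}$. Exchanging $i$ and $j$ in (9) therefore gives
$$|E_i-E_j|\le O(\Delta)+o(\tau),\qquad\text{and}\qquad E_j-E_i\le o(\tau)\ \text{ if }\epsilon_i\ge\epsilon_j.\tag{10}$$

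*Step v (comparing uninformed prices).* Put
$$M_i(x)=Wx+x\sum_{S\ni i}\omega_S\Phi(a_l(x):l\in S\setminus i).$$
Then $M_i\le U_i\le E_i$. Sets that are not live contribute nothing to $M_i$ or $U_i$. By Observation 1(b), $M_i=E_i$ for $\nu_i$-almost every $x\ge y_i$.

As in (3), $M_j-M_i=c_{ij}(a_i-a_j)$ for a function $c_{ij}$. The sets of size $m+1$, which are contested because $w_m>0$, show that $c_{ij}\ge c_0$ on $[x_s,1]$ for a constant $c_0>0$.

Let $x\ge y_i$ with $a_i(x)>0$, and let $z$ be the first support point of $\nu_i$ restricted to $[x,1]$. Upper semicontinuity gives $M_i(z)=E_i$. Also $a_i(z)=a_i(x)$ and $a_j(z)\le a_j(x)$. Hence
$$a_i(x)-a_j(x)\le(E_j-E_i)^+/c_0\qquad(x\ge y_i).\tag{11}$$
This holds trivially when $a_i(x)=0$.

*Step vi ($\tau=\Delta=0$).* Apply (11) at $x=y_i$, with $\epsilon_i$ largest and $\epsilon_j$ smallest. By (8) and (10), $\Delta=o(\tau)$. So all differences $E_i-E_j$ are $o(\tau)$.

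Now take $i$ with $y_i=y$. By (8) and (11), $a_j(y)\ge\epsilon_j-o(\tau)$ for every $j$. Using (9),
$$E_i\ge M_i(y)\ge Wy+x_s\sum_{S\ni i}\omega_S\Lambda^S-o(\tau)=E_i+W\tau-o(\tau).$$
For small $s$ this forces $\tau=0$, and hence $\Delta=0$.

*Step vii (symmetry).* All the $\epsilon_i$ now equal one number $\epsilon$, all the $E_i$ are equal, and $\pi^S=x_s\phi_{|S|-1}(\epsilon)$. Since $E_i\ge W$, we have $\epsilon>0$, so every contested set is live. By (11), all the $a_i$ coincide.

If $b_i^S(x)>b_j^S(x)$, then the first support point of $\nu_i^S$ restricted to $[x,1]$ violates (7). So $b_i^S$ does not depend on $i\in S$, and Observation 1(b) excludes atoms. The derivation of (6) now applies, and shows that $b_i^S$ depends only on $|S|$. The NE is symmetric. ∎

### B. Proof of Theorem 3

*Step i (the law).* Let $w_2=w_4=0$, and let $(w_0,w_1,w_3,w_5)$ be proportional to $(\delta^6,\delta,1,1)$. These weights arise from the exchangeable law with $\Pr(|S|=k+1)\propto w_k/(k+1)$. Put
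$$f(h)=w_0+w_1h+w_3h^3+w_5h^5,\qquad\kappa_k(h)=kw_kh^{k-1},\qquad\mu=f'(1).$$
Thus $W=w_0$ and $f'=\kappa_1+\kappa_3+\kappa_5$.

For $k=1,3$, the function $f(h)/h^k$ is strictly convex in $\log h$ and has a unique minimizer $h_k$. As $\delta\to0$, we have $h_1\asymp\delta^2$ and $h_3\asymp\delta^{1/4}$. It follows that $\kappa_k/f'\to1$ and $\sum_{j>k}\kappa_j/f\to0$ at $h_k$. Also
$$\chi:=\frac{25-4\mu}{25w_5(5-\mu)}\to\frac{18}{25}.$$
We can therefore fix $\delta$ so small that $0<h_1<h_3<1$ and
$$\sum_{k=1,3}\frac{\kappa_k}{f'}\Big(1-\chi\,\frac{\sum_{j>k}\kappa_j}{f}\Big)\Big|_{h=h_k}>1,\tag{12}$$
since the left side tends to $2$. From now on, estimates refer to a second parameter $t\downarrow0$.

*Step ii (prices of primaries $2,\dots,6$).* Put
$$E=\frac{Wf(1-t)}{(1-t)^5}>W,\qquad \gamma=5\Big(1-\frac WE\Big)=5(5-\mu)t+O(t^2).$$
The function $hf'/f$ increases strictly from $0$. Let $h_0=O(t)$ be the point where it equals $\gamma$.

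Let $J_5=[1-t,1]$ and $\pi_5=W$. For $k=1,3$, let $J_k\ni h_k$ be an interval at whose two ends $f/h^k$ takes the same value, and call this value $E/\pi_k$. Such an interval is determined continuously by its length, which is chosen in Step iii. Define
$$X(h)=\begin{cases}W/(f-hf'/5)&\text{on }[0,h_0],\\ \pi_k/h^k&\text{on }J_k,\ k=1,3,5,\\ E/f&\text{elsewhere.}\end{cases}$$
The function $X$ decreases continuously and strictly from $1$ to $W$. Primaries $2,\dots,6$ select $N$ and price above $X(h)$ w.p. $h$.

We have $Xf\le E$, with equality outside $[0,h_0]$ and the $J_k$. We also have $Xh^k\le\pi_k$, with equality on $J_k$. For $h\notin J_k$ this uses $X\le E/f$ and the unimodality of $h^k/f$.

*Step iii (prices of primary $1$).* Primary $1$ selects $Y$ w.p. $\eta$. Let $A(h)$ be its uninformed mass above the price $X(h)$. Let $B_k(h)$ be its informed mass above that price when it has $k$ competitors. Put $G_k=A+B_k$. We require the following:

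- $B_k=0$ to the left of $J_k$, and $B_k=\eta$ to the right of it.
- $A=0$ on $[0,h_0]$, $A$ is constant on $J_1$ and on $J_3$, and $A=1-\eta$ on $J_5$.

By Step ii, all its prices are then optimal.

Given $k$ competitors, primary $2$ meets primary $1$ w.p. $k/5$. So primary $2$ earns $W$ at every price in $[W,1]$ exactly when
$$\sum_k\kappa_k\,(h-G_k)=5\,(f-W/X).\tag{13}$$
This holds on $[0,h_0]$ by the definition of $X$. We use (13) to define $B_k$ on $J_k$ and to define $A$ on the remaining intervals. It remains to check continuity and monotonicity.

On $J_5$, equation (13) gives
$$\kappa_5\,(\eta-B_5)=5(f-h^5)+(1-h)f'.$$
Thus $B_5(1)=\eta$, and $B_5$ is increasing on $J_5$ for small $t$. Define $\eta$ by $B_5(1-t)=0$. Then $\eta=(25-4\mu)t/(5w_5)+O(t^2)$, so $\eta/\gamma\to\chi$.

On the remaining intervals, (13) gives
$$A=h-\Big(\gamma f+\sum_k\kappa_kB_k\Big)\Big/f'.\tag{14}$$
Here $A'=1+O(t)>0$, $A(h_0)=0$ and $A(1-t)=1-\eta$.

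Let $k\in\{1,3\}$, and let $J_k$ have length $d$. The value of (14) at the right end of $J_k$ minus its value at the left end is $d(1+O(t))-\eta\kappa_k/f'$. By the intermediate value theorem, this vanishes for some $d=O(t)$. Fix this length. Then $A$ is continuous, and by (13) so is $B_k$.

All the differences $h-G_j$ are $O(t)$, uniformly in $h$. On $J_k$ the derivative of the right side of (13) is $O(t)$, because $f'(h_k)=kf(h_k)/h_k$. Differentiating (13) therefore gives
$$B_k'=f'/\kappa_k+O(t)>1\qquad\text{on }J_k,\ k=1,3.\tag{15}$$
So $A$ and the $B_k$ define an atomless strategy.

Set $s=W+\sum_kw_k\pi_k-E$. This tends to $T>0$, so $s>0$ for small $t$. Primary $1$ is now indifferent between $Y$ and $N$, and earns $E>W$.

*Step iv (the others do not want C-CSI).* Suppose primary $2$ selects $Y$ and sees $k$ competitors. It can earn at most $\pi_k$ if primary $1$ is absent, and at most $\pi_k'=\max_hXh^{k-1}G_k$ if primary $1$ is present. By the choice of $s$, it suffices to prove that
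$$\sum_k\frac{kw_k}{5}(\pi_k-\pi_k')\ge E-W=\frac{W\gamma}{5}+o(t).\tag{16}$$

To the left of $J_5$ we have $G_5=A\le h$. On $J_5$,
$$\kappa_5(h-G_5)=5(f-h^5)+(1-h)(f'-\kappa_5)\ge0.$$
So $\pi_5'\le\pi_5$.

For $k=1,3$, the function $Xh^{k-1}G_k$ converges uniformly to $Wh^k/f$, so its maximizers tend to $h_k$. Just to the right of $J_k$, equation (14) gives
$$h-G_k=\Big(\gamma f-\eta\sum_{j>k}\kappa_j\Big)\Big/f'.$$
Just to the left of $J_k$, (14) shows that $h-G_k$ is at least this expression. On $J_k$, by (15), $h-G_k$ is at least its value at the right end. Since $Xh^k\le\pi_k$, we conclude that
$$\frac{kw_k}{5}(\pi_k-\pi_k')\ge\frac W5\cdot\frac{\kappa_k}{f'}\Big(\gamma-\eta\,\frac{\sum_{j>k}\kappa_j}{f}\Big)\Big|_{h=h_k}-o(t).$$
Summing over $k$ and using (12) proves (16) for small $t$. The profile is an NE. ∎
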